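\documentclass[a4paper, reqno]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\title[Ergodicity and local eventual positivity]{Ergodicity and the peripheral spectrum of locally eventually positive semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\newcommand{\NN}{\mathbb{N}}
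\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
Mui proved that a strongly locally eventually positive semigroup on a Banach lattice has trivial peripheral point spectrum if its rescaled orbits are relatively weakly compact. We obtain the same conclusion from Abel ergodicity alone, a condition on the resolvent along the real axis which allows the rescaled semigroup to grow exponentially. Without strong positivity, the same condition yields a cyclicity theorem. We show that the growth restriction on the resolvent is optimal, and characterise when boundedness can replace ergodicity in the uniform case. Finally, every closed symmetric subset of the imaginary axis is shown to be the peripheral spectrum of the generator of a locally eventually positive contraction semigroup on $\ell^2$. In particular, the spectral bound need not be a spectral value, which answers a question of Mui.
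\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Statement of main results}
Solutions of higher-order parabolic equations with positive initial data typically change sign. Sometimes the negative part moves off to infinity, so that the solution is eventually positive on each compact set. This \emph{local eventual positivity} was found for the biharmonic heat equation in~\cite{GG}, and has been studied on abstract Banach lattices by Arora~\cite{Ar22} and Mui~\cite{Mui}.

The main theorem of~\cite{Mui} has two parts. If a real, locally eventually positive semigroup $(e^{tA})_{t\ge0}$ has relatively compact orbits, then the orbits of positive vectors approach the positive cone. If it is strongly locally eventually positive and $(e^{t(A-s(A))})_{t\ge0}$ has relatively weakly compact orbits, then $s(A)$ is the only possible eigenvalue on the line $s(A)+i\RR$. The second part rests on the Jacobs--de Leeuw--Glicksberg decomposition, which requires weak compactness.

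We strengthen both parts. Call $A$ \emph{Abel ergodic at} $\omega\in\RR$ if $(\omega,\infty)$ lies in the resolvent set and
\begin{equation}\label{eq:abel}
	Pf:=\lim_{\lambda\downarrow\omega}(\lambda-\omega)R(\lambda,A)f\quad\text{exists for every }f.
\end{equation}
This holds if $(e^{t(A-\omega)})_{t\ge0}$ has relatively weakly compact orbits, but it does not even imply that the orbits are bounded. The positivity notions below are made precise in Definition~\ref{def:LEP}.

\begin{theorem}\label{thm:intro}
Let $(e^{tA})_{t\ge0}$ be a locally eventually positive $C_0$-semigroup on a complex Banach lattice $E$. In \textup{(ii)} and \textup{(iii)}, assume that $s(A)>-\infty$ and that $A$ is Abel ergodic at $s(A)$.
\begin{enumerate}[\upshape(i)]
	\item \emph{(Asymptotic positivity)} If $f\in E_+$ has an almost order bounded orbit, then $\dist(e^{tA}f,E_+)\to0$. This covers relatively compact orbits and, in $L^1$-spaces, relatively weakly compact ones.
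	\item \emph{(Triviality)} If the semigroup is strongly locally eventually positive, then $\sigma_p(A)\cap(s(A)+i\RR)\subseteq\{s(A)\}$, and $\ker(s(A)-A)$ is either $\{0\}$ or spanned by a quasi-interior point.
	\item \emph{(Cyclicity)} If $s(A)+i\beta\in\sigma_p(A)$ for some real $\beta\ne0$, then $s(A)+i\beta\ZZ\subseteq\sigma_p(A')\subseteq\sigma(A)$.
\end{enumerate}
\end{theorem}

These statements are contained in Theorems~\ref{thm:asymp}, \ref{thm:trivial} and~\ref{thm:cyclic}. On a reflexive space, Abel ergodicity at $0$ amounts to the estimate $\|\lambda R(\lambda,A)\|=O(1)$ as $\lambda\downarrow0$. Our second theorem shows that this estimate cannot be relaxed, that it does not suffice on general spaces, and that the point spectrum cannot be replaced by the spectrum.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}[\upshape(i)]
	\item \emph{(Slow growth)} Let $M:[0,\infty)\to[1,\infty)$ tend to infinity. There is a strongly locally eventually positive semigroup on $\ell^2$ with $s(A)=0$, $i\in\sigma_p(A)$ and $2i\notin\sigma(A)$, such that $\|e^{tA}\|\le2M(t)$ and $\|\lambda R(\lambda,A)\|\le2M(1/\lambda)$ for all $t,\lambda>0$.
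	\item \emph{(Bounded semigroups)} Let $E$ be separable, and let the localisation be given by band projections $Q_n$. Then all bounded, uniformly strongly locally eventually positive semigroups on $E$ satisfy $\sigma_p(A)\cap i\RR\subseteq\{0\}$ if and only if $Q_n'\to I$ strongly on $E'$.
	\item \emph{(Peripheral spectrum)} For every closed set $F=-F\subseteq\RR$, there is a uniformly strongly locally eventually positive contraction semigroup on $\ell^2$ with $s(A)=0$ and $\sigma(A)\cap i\RR=iF$.
\end{enumerate}
\end{theorem}

Taking $F=\{-1,1\}$ gives $s(A)\notin\sigma(A)$. This solves the open problem in~\cite[Remark 4.4]{Mui} in the negative.

\subsection*{Organisation of the article}
Section~\ref{sec:examples} presents two semigroups with non-real peripheral eigenvalues, the second of which proves Theorem~\ref{thm:sharp}(i). In Section~\ref{sec:general} we prove Theorem~\ref{thm:intro} and Theorem~\ref{thm:sharp}(ii). Section~\ref{sec:stability} deals with the spectral bound and the growth bound, and contains the proof of Theorem~\ref{thm:sharp}(iii).

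\subsection*{Notation and terminology}
We write $\varrho(A)$, $\sigma_p(A)$, $s(A)$ and $A'$ for the resolvent set, point spectrum, spectral bound and dual of a generator $A$. We call $A$ \emph{Abel bounded at} $\omega$ if $(\omega,\infty)\subseteq\varrho(A)$ and $(\lambda-\omega)\|R(\lambda,A)\|$ stays bounded as $\lambda\downarrow\omega$. By the mean ergodic theorem for resolvents~\cite[Section 4.3]{ABHN}, $A$ is Abel ergodic at $\omega$ if and only if it is Abel bounded there and the means in~\eqref{eq:abel} have a weak cluster point for every $f$. In this case $P$ is a bounded projection onto $\ker(\omega-A)$.

For Banach lattices we follow~\cite{Sch}. The principal ideal $E_u$ of a non-zero $u\in E_+$ is lattice isomorphic to a space $C(K)$, with $u$ corresponding to the constant function $1$. Computing pointwise in $E_{|z|}$, one obtains
\begin{equation}\label{eq:modulus}
	\cos(\pi/N)|z|\le\bigvee_{j=1}^N\Re\bigl(e^{i(s+2\pi j/N)}z\bigr)\le|z|\qquad(z\in E,\ s\in\RR,\ N\ge3).
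\end{equation}
A vector $v\in E_+$ is \emph{quasi-interior} if $E_v$ is dense. By~\cite[II Theorem 6.3]{Sch}, this holds if and only if $\dual{\varphi}{v}>0$ for all non-zero $\varphi\in E'_+$, and if and only if $f\wedge kv\to f$ as $k\to\infty$ for all $f\in E_+$. Hence finite infima of quasi-interior points are quasi-interior, and a positive operator that vanishes at such a point is zero.

Sequence spaces are indexed by $\NN_0$ and have unit vectors $\delta_j$. Inner products are written $(f|g)$. References to~\cite{Mui} use the numbering of the arXiv version.

\subsection*{Earlier work on the peripheral spectrum}
The general theory of (globally) eventually positive semigroups begins with~\cite{DGK1,DGK2}. Under weak compactness of orbits, cyclicity of the peripheral point spectrum is known for such semigroups~\cite[Theorem 2.1]{ArG}, and for weakly asymptotically positive operators~\cite{Gl}. More recently, Arora~\cite{Ar24} proved that bounded, uniformly eventually positive semigroups with $s(A)=0$ have cyclic peripheral spectrum. For single positive operators, a preprint of Dobrick~\cite{Do} obtains cyclicity without any growth condition. The positivity hypotheses in all these results are global. In the local setting, the spectral results of~\cite[Section 7]{Ar22} concern peripheral spectra that consist of poles, and~\cite{Mui} is the closest work known to us.

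For positive irreducible semigroups, the classical approach is to show that the modulus of a peripheral eigenvector $x$ is itself an eigenvector, by testing against an invariant functional~\cite[Section C-III.3]{Na}. We retain the idea of comparing $|x|$ with a fixed vector. However, the inequality $|e^{tA}x|\le e^{tA}|x|$ is no longer available. We replace it by local comparisons with affine functions of $x$, in the manner of Korovkin's approximation theorem~\cite{Ko}, together with Baire's theorem. For another use of a Baire-type uniformisation in eventual positivity, see~\cite{Arn}, where a principle of Arora and Gl\"uck is adapted.

\section{Two explicit examples}\label{sec:examples}

On a sequence space, localised by the projections onto the first $n$ coordinates, strong local eventual positivity means that each coordinate of $e^{tA}f$ is eventually strictly positive whenever $0\ne f\ge0$. We first show that this is compatible with bounded orbits and undamped oscillation. The rank-one correction below is a variant of the one in~\cite[Example 2.1]{Mui}.

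\begin{example}\label{ex:l1}
Let $m(f):=\sum_jf_j$ for $f\in\ell^1$, and fix $h\in\ell^1$ with strictly positive entries and $h_0=\dots=h_3=1$. There is a real, bounded, norm continuous semigroup $(T_t)_{t\ge0}$ on $\ell^1$ whose generator has the eigenvalues $\pm i$ and does not have $2i$ in its spectrum, and there are times $\tau_j$, such that
\begin{equation}\label{eq:l1}
	(T_tf)_j\ge\tfrac14h_j\,m(f)\qquad\text{for all }f\ge0,\ j\in\NN_0,\ t\ge\tau_j.
\end{equation}

Put $a:=\delta_0-\delta_1$ and $b:=\delta_2-\delta_3$, and consider the projection
\[
	\Pi f:=\tfrac12(f_0-f_1)a+\tfrac12(f_2-f_3)b.
\]
Define $G$ on $\rg\Pi$ by $Ga=b$ and $Gb=-a$. The isometry $S\delta_j:=\delta_{j+2}$ leaves $\ker\Pi=\{f:f_0=f_1,\ f_2=f_3\}$ invariant. Thus
\[
	U_t:=e^{tG}\Pi+e^{t(S-I)}(I-\Pi)
\]
is a bounded semigroup, and $m(U_tf)=m(f)$. Its generator has the eigenvalues $\pm i$, and the rest of the spectrum lies in the disc $|\lambda+1|\le1$.

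The operator $Vf:=f-m(f)h$ has the inverse $V^{-1}g=g+m(g)h/(1-m(h))$. Set $T_t:=V^{-1}U_tV$. Since $\Pi h=0$, we have
\[
	T_tf=m(f)h+e^{tG}\Pi f+e^{t(S-I)}\bigl(f-\Pi f-m(f)h\bigr).
\]
Let $f\ge0$. The second term is supported in the first four coordinates, each of which has modulus at most $\frac12((f_0-f_1)^2+(f_2-f_3)^2)^{1/2}\le\frac12m(f)$. The $j$th coordinate of the third term has modulus at most $Ce^{-t}(1+t)^jm(f)$, where $C$ depends only on $h$. This proves~\eqref{eq:l1}.
\end{example}

On a Hilbert space, bounded examples of this kind do not exist. Arbitrarily slow growth, however, is enough.

\begin{example}\label{ex:slow}
Let $M$ be as in Theorem~\ref{thm:sharp}(i), and let $v\in\ell^2$ be a unit vector with strictly positive entries. For $k\ge1$, choose $\gamma_k>0$ so that
\[
	b_k:=\gamma_k\Bigl(v_0,\dots,v_{k-1},-\frac{v_0^2+\dots+v_{k-1}^2}{v_k},0,0,\dots\Bigr)
\]
has norm one. Then $v,b_1,b_2,\dots$ is an orthonormal system. Since $M\ge1$ and $M(t)\to\infty$, we can choose $0<\varepsilon_k\le2^{-k}\min\{1,\gamma_k\}$ such that
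\begin{equation}\label{eq:slow}
	\min\{1,\varepsilon_kt\}\le2^{-k}\gamma_kM(t)\qquad\text{for all }t\ge0.
\end{equation}
Define $Bb_1=b_2$, $Bb_2=-b_1$ and $Bb_k=-\varepsilon_kb_k$ for $k\ge3$, and let $B=0$ on the orthogonal complement of the $b_k$. Then $B$ is bounded and generates a contraction semigroup. Put
\[
	Af:=Bf+(f|v)w,\qquad w:=\sum_{k\ge3}\varepsilon_k\gamma_k^{-1}b_k.
\]
The operator $A$ maps into $v^\perp$ and agrees with $B$ there. Hence $\pm i\in\sigma_p(A)$ and $\sigma(A)\subseteq\{\pm i\}\cup[-1,0]$. Differentiation shows that
\[
	e^{tA}f=e^{tB}f+(f|v)w(t),\qquad w(t):=\sum_{k\ge3}\gamma_k^{-1}(1-e^{-\varepsilon_kt})b_k,
\]
and therefore
\[
	\lambda R(\lambda,A)f=\lambda R(\lambda,B)f+(f|v)\sum_{k\ge3}\gamma_k^{-1}\frac{\varepsilon_k}{\lambda+\varepsilon_k}b_k\qquad(\lambda>0).
\]
Now~\eqref{eq:slow} yields $\|e^{tA}\|\le2M(t)$ and $\|\lambda R(\lambda,A)\|\le2M(1/\lambda)$. Finally, for fixed $j$,
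\[
	w(t)_j=O(1)+v_j\sum_{k>\max\{j,2\}}(1-e^{-\varepsilon_kt})\longrightarrow\infty\qquad\text{as }t\to\infty.
\]
So every coordinate of $e^{tA}f$ tends to $+\infty$ if $0\ne f\ge0$. This proves Theorem~\ref{thm:sharp}(i).
\end{example}

\section{General results on orbits and peripheral eigenvalues}\label{sec:general}

\subsection{Localisation and Abel means}
Throughout this section, $(e^{tA})_{t\ge0}$ is a $C_0$-semigroup on a complex Banach lattice $E$, and $(Q_n)_{n\in\NN}$ is an increasing sequence of positive operators converging strongly to $I$. Then $0\le Q_n\le I$, so $Q_n$ preserves disjointness and is a lattice homomorphism. In particular $|Q_nz|=Q_n|z|$, and $E_n:=\overline{Q_nE}$ is a closed sublattice. The first two notions below are those of~\cite[Definition 3.1]{Mui}.

\begin{definition}\label{def:LEP}
The semigroup is \emph{locally eventually positive}, or has the \emph{LEP property}, if for all $n\in\NN$ and $f\in E_+\setminus\{0\}$ there is $\tau\ge0$ such that
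\[
	Q_ne^{tA}f\ge0\qquad\text{for all }t\ge\tau.
\]
It has the \emph{strong} LEP property if $\tau$ can be chosen so that these vectors are quasi-interior points of $E_n$. Either property is \emph{uniform} if $\tau$ can be chosen independently of $f$.
\end{definition}

We do not assume that the semigroup is real, since the following observation suffices. Suppose that the LEP property holds and that $Ax=i\beta x$ with $\beta\in\RR$. Write
\[
	y_\theta:=\Re(e^{i\theta}x)\qquad(\theta\in\RR).
\]
For fixed $n$ and large $t$, the vectors $Q_ne^{tA}\Re x$ and $Q_ne^{tA}\Im x$ are differences of positive vectors. They are therefore the real and imaginary parts of $e^{i\beta t}Q_nx$. Consequently there is $\tau\ge0$ with
\begin{equation}\label{eq:rotate}
	Q_ne^{tA}y_\theta=Q_ny_{\theta+\beta t}\qquad\text{for all }\theta\in\RR,\ t\ge\tau.
\end{equation}

Our first lemma is a scalar form of~\cite[Proposition 6.1]{Ar22} and~\cite[Proposition 4.2]{Mui}. It uses the Pringsheim--Landau theorem~\cite[Theorem 1.5.3]{ABHN}: if the Laplace transform of a non-negative function has finite abscissa of convergence $a$, then it has no holomorphic extension to a neighbourhood of $a$.

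\begin{lemma}\label{lem:laplace}
Assume the LEP property and $(\omega,\infty)\subseteq\varrho(A)$. For all $n\in\NN$, $\psi\in E'_+$, $f\in E$ and $\lambda>\omega$, we have $\int_0^\infty e^{-\lambda t}\dual{\psi}{|Q_ne^{tA}f|}\,dt<\infty$ and
\begin{equation}\label{eq:laplace}
	\dual{\psi}{Q_nR(\lambda,A)f}=\int_0^\infty e^{-\lambda t}\dual{\psi}{Q_ne^{tA}f}\,dt.
\end{equation}
Moreover, every eigenvalue $\mu$ of $A$ satisfies $\Re\mu\le\omega$.
\end{lemma}

\begin{proof}
We may take $f\ge0$. Choose $\tau$ with $Q_ne^{tA}f\ge0$ for $t\ge\tau$, and let $a<\infty$ be the abscissa of convergence of the integral in~\eqref{eq:laplace}. The two sides of~\eqref{eq:laplace} agree for large $\lambda$, and hence on $(\max\{a,\omega\},\infty)$ by analyticity. If $a>\omega$, then the left-hand side is holomorphic near $a$. As the integral over $[0,\tau]$ is entire, this contradicts the Pringsheim--Landau theorem. Thus $a\le\omega$, and the first two assertions follow.

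If $Ax=\mu x$ with $x\ne0$, choose $n$ and $\psi$ with $\dual{\psi}{|Q_nx|}>0$. The first assertion gives $\int_0^\infty e^{(\Re\mu-\lambda)t}\,dt<\infty$ for all $\lambda>\omega$, so $\Re\mu\le\omega$.
\end{proof}

\begin{lemma}\label{lem:means}
Assume the LEP property and $(0,\infty)\subseteq\varrho(A)$. Let $n\in\NN$ and $\psi\in E'_+$. As $\lambda\downarrow0$, the distance from each of the following numbers to $[0,\infty)$ tends to zero:
\begin{enumerate}[\upshape(i)]
	\item $\dual{\psi}{Q_n\lambda R(\lambda,A)f}$, where $f\in E_+$;
	\item $\dual{\psi}{Q_n(\lambda R(\lambda,A)|x|-|x|)}$, where $Ax=i\beta x$ and $\beta\in\RR$.
\end{enumerate}
In particular, if $A$ is Abel ergodic at $0$, then $P\ge0$ and $P|x|\ge|x|$.
\end{lemma}

\begin{proof}
Multiply~\eqref{eq:laplace} by $\lambda$. The contribution of any bounded time interval tends to zero, which proves (i). For (ii), apply the LEP property to the $N$ positive vectors $|x|-y_{2\pi j/N}$. By~\eqref{eq:rotate} and~\eqref{eq:modulus}, for all large $t$,
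\[
	Q_ne^{tA}|x|\ge\bigvee_{j=1}^NQ_ny_{\beta t+2\pi j/N}\ge\cos(\pi/N)\,Q_n|x|.
\]
Use~\eqref{eq:laplace} as before, and let first $\lambda\downarrow0$ and then $N\to\infty$. The last assertion follows because $\psi$ is arbitrary and $Q_n\to I$ strongly.
\end{proof}

\subsection{Asymptotic positivity}
For $w\in E_+$, let $D_w:=\{g\in E:|g|\le w\}$. A set is \emph{almost order bounded} if, for every $\varepsilon>0$, it lies within distance $\varepsilon$ of some $D_w$. Relatively compact sets have this property. By the Dunford--Pettis theorem, so do relatively weakly compact subsets of $L^1$-spaces~\cite[Section 2.5]{MN}. The next result therefore extends~\cite[Theorem 3.4]{Mui}, and its proof refines the splitting used there.

\begin{theorem}\label{thm:asymp}
If the semigroup has the LEP property, then for all $f,w\in E_+$,
\[
	\limsup_{t\to\infty}\dist(e^{tA}f,E_+)=\limsup_{t\to\infty}\dist(e^{tA}f,E_++D_w).
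\]
In particular, $\dist(e^{tA}f,E_+)\to0$ if the orbit of $f$ is almost order bounded.
\end{theorem}

\begin{proof}
The inequality `$\ge$' is clear. Fix $n$, and let $t$ be so large that $Q_ne^{tA}f\ge0$. For $p\in E_+$ and $g\in D_w$, the vector $Q_ne^{tA}f+(I-Q_n)p$ is positive, and it differs from $e^{tA}f$ by $(I-Q_n)(e^{tA}f-p-g)+(I-Q_n)g$. Since $0\le I-Q_n\le I$, we obtain
\[
	\dist(e^{tA}f,E_+)\le\|e^{tA}f-p-g\|+\|(I-Q_n)w\|.
\]
Take the infimum over $p$ and $g$, then let $t\to\infty$, and finally let $n\to\infty$.
\end{proof}

\begin{remark}
Weak compactness is not sufficient on $L^2(0,\infty)$. Let $Q_n$ be multiplication by $\mathbf 1_{(0,n)}$, and let $T_t$ be the right shift, conjugated by multiplication with $2\cdot\mathbf 1_{(0,1)}-1$. These operators are isometries and $Q_nT_t=0$ for $t\ge n$, but $T_t\mathbf 1_{(0,1)}=-\mathbf 1_{(t,t+1)}$ for $t\ge1$.
\end{remark}

\subsection{Strong positivity and triviality of the peripheral point spectrum}
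The case $\omega=s(A)$ of the following result is Theorem~\ref{thm:intro}(ii).

\begin{theorem}\label{thm:trivial}
Suppose that the semigroup has the strong LEP property and that $A$ is Abel ergodic at $\omega\in\RR$. Then $A$ has no eigenvalue $\mu\ne\omega$ with $\Re\mu\ge\omega$. Moreover, $\ker(\omega-A)$ is either $\{0\}$ or spanned by a quasi-interior point of $E$.
\end{theorem}

The main step is to show that a fixed vector which dominates an oscillating eigenvector must do so strictly. No growth condition is needed for this. For later use, we allow the fixed vector to lie in the bidual $E''$, of which $E$ is a closed sublattice. Operators act on $E''$ through their second duals.

\begin{lemma}\label{lem:gap}
Assume the strong LEP property, and let $Ax=i\beta x$ with $x\ne0$ and $\beta\in\RR\setminus\{0\}$. Let $u\in E''$ satisfy $u\ge|x|$ and $e^{tA}u=u$ for all $t\ge0$. Suppose that $u\in E$, or that the LEP property is uniform. Then
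\[
	\dual{\varphi}{u-|x|}>0\qquad\text{for every non-zero }\varphi\in E'_+.
\]
\end{lemma}

\begin{proof}
After multiplying $x$ by a unimodular scalar, we may assume that $f:=(\Re x)^-\ne0$. For $z\in\CC$ and $|\theta|\le\pi/6$, we have
\[
	(\Re z)^-\le2\bigl(|z|-\Re(e^{i\theta}z)\bigr).
\]
Indeed, this is trivial if $\Re z\ge0$, and otherwise $\Re(e^{i\theta}z)\le|z|/2$. Computing in $E_{|x|}$ and using $u\ge|x|$, we deduce that
\[
	g_\theta:=2(u-y_\theta)-f\ge0\qquad\text{for }|\theta|\le\pi/6.
\]
Given $\varphi$, fix $n$ with $Q_n'\varphi\ne0$. We claim that there are $\tau\ge0$ and an interval $J$ of positive length such that
\begin{equation}\label{eq:baire}
	Q_ne^{tA}g_\theta\ge0\qquad\text{for all }\theta\in J,\ t\ge\tau.
\end{equation}
In the uniform case, this holds because the second dual of a positive operator is positive. If $u\in E$, then the closed sets
\[
	\{\theta\in[-\pi/6,\pi/6]:Q_ne^{tA}g_\theta\ge0\text{ for all }t\ge k\},\qquad k\in\NN,
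\]
cover $[-\pi/6,\pi/6]$, and the claim follows from Baire's theorem.

Increase $\tau$ so that~\eqref{eq:rotate} holds and $Q_ne^{tA}f$ is quasi-interior in $E_n$ for $t\ge\tau$. Then~\eqref{eq:baire} and $Q_n\le I$ give
\[
	Q_ne^{tA}f\le2Q_n(u-y_{\theta+\beta t})\le2(u-y_{\theta+\beta t})\qquad(\theta\in J,\ t\ge\tau).
\]
Since $\beta\ne0$, there are finitely many times $t_1,\dots,t_r\ge\tau$ such that the intervals $J+\beta t_j$ cover $\RR$ modulo $2\pi$. The vector
\[
	v:=\bigwedge_{j=1}^rQ_ne^{t_jA}f
\]
is quasi-interior in $E_n$, and it satisfies $y_\theta\le u-v/2$ for \emph{every} $\theta\in\RR$. By~\eqref{eq:modulus}, it follows that $|x|\le u-v/2$. As $\varphi$ does not vanish on $E_n$, we conclude that $\dual{\varphi}{u-|x|}\ge\frac12\dual{\varphi}{v}>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
By rescaling, assume that $\omega=0$. Lemma~\ref{lem:laplace} excludes eigenvalues with positive real part. Suppose that $Ax=i\beta x$ with $x\ne0$ and $\beta\in\RR\setminus\{0\}$. Choose $\psi\in E'_+$ with $\dual{\psi}{|x|}>0$, and put $u:=P|x|$ and $\varphi:=P'\psi$. Lemma~\ref{lem:means} and $P^2=P$ show that
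\begin{equation}\label{eq:uphi}
	u\in\ker A,\quad u\ge|x|,\quad\varphi\ge0,\quad\dual{\varphi}{u}>0,\quad\dual{\varphi}{u-|x|}=0.
\end{equation}
This contradicts Lemma~\ref{lem:gap}.

Next, let $v\in\ker A$ be positive and non-zero. Then $Q_nv=Q_ne^{tA}v$ is quasi-interior in $E_n$ for every $n$. For any non-zero $\chi\in E'_+$ we thus have $\dual{\chi}{v}\ge\dual{\chi}{Q_nv}>0$ for large $n$. So $v$ is quasi-interior in $E$.

Since $P\ge0$, the space $\ker A=\rg P$ is spanned by its real elements. Suppose that one of these, say $y$, has $y^+\ne0$ and $y^-\ne0$. Then $Py^\pm\ge y^\pm$, so both $Py^+$ and $Py^-$ are quasi-interior. Hence so is
\[
	Py^+\wedge Py^-=Py^+\wedge(Py^+-y)=Py^+-y^+.
\]
But $P$ annihilates this vector, so $P=0$, which is absurd. The non-zero real elements of $\ker A$ therefore split into the two disjoint, relatively closed sets of positive and of negative ones. A real normed space of dimension at least two stays connected when the origin is removed. Thus $\dim\ker A\le1$, and the theorem follows.
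\end{proof}

When $s(A)$ is a pole, no growth assumption remains. Let $s_{\mathrm{ess}}(A)$ be the supremum of $\Re\lambda$ over all $\lambda$ for which $\lambda-A$ is not Fredholm.

\begin{corollary}\label{cor:pole}
Assume the strong LEP property.
\begin{enumerate}[\upshape(i)]
	\item If $s(A)$ is a pole of the resolvent, then it is an algebraically simple eigenvalue, and it is the only eigenvalue on $s(A)+i\RR$.
	\item If $s_{\mathrm{ess}}(A)<s(A)$, then $\sigma(A)\cap(s(A)+i\RR)=\{s(A)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $s(A)=0$ be a pole of order $k$, and let $L:=\lim_{\lambda\downarrow0}\lambda^kR(\lambda,A)\ne0$. Then $\rg L\subseteq\ker A$, and $L\ge0$ by Lemma~\ref{lem:means}(i). So $\ker A$ contains a non-zero positive vector $v$, which is quasi-interior by the argument in the preceding proof. If $k\ge2$, then $Lv=\lim\lambda^{k-1}v=0$, which forces $L=0$. Hence $k=1$, and Theorem~\ref{thm:trivial} applies.

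(ii) By analytic Fredholm theory, all spectral values with $\Re\lambda>s_{\mathrm{ess}}(A)$ are poles, and hence eigenvalues. If $s(A)\in\varrho(A)$, then Lemma~\ref{lem:laplace} applies with some $\omega\in(s_{\mathrm{ess}}(A),s(A))$ and gives the contradiction $s(A)\le\omega$. So $s(A)$ is a pole, as was already shown in~\cite[Section 4]{Mui}, and (i) applies.
\end{proof}

\subsection{Cyclicity}
We now drop strong positivity and prove Theorem~\ref{thm:intro}(iii) in a more precise form.

\begin{theorem}\label{thm:cyclic}
Suppose that the semigroup has the LEP property, that $A$ is Abel ergodic at $\omega$, and that $\omega+i\beta\in\sigma_p(A)$ with $\beta\in\RR\setminus\{0\}$. Then there are $u\in E_+$, vectors $x_k\in E$ with $|x_k|\le u$, and a bounded family $(\eta_k)_{k\in\ZZ}$ in $E'$, such that
\[
	(e^{tA})'\eta_k=e^{(\omega+ik\beta)t}\eta_k,\qquad\dual{\eta_k}{x_k}=1,\qquad\dual{\eta_k}{x_j}=0
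\]
for all $t\ge0$ and all distinct $j,k\in\ZZ$. In particular, $\omega+i\beta\ZZ\subseteq\sigma_p(A')$.
\end{theorem}

\begin{proof}
Assume that $\omega=0$, and let $x$ be an eigenvector for $i\beta$. The derivation of~\eqref{eq:uphi} did not use strong positivity, so we may take $u$ and $\varphi$ as there. Fix $n$ with $\dual{\varphi}{Q_nu}>0$, and scale $\varphi$ so that this number is $1$. Consider the continuous seminorm
\[
	p(f):=\dual{\varphi}{|Q_nf|}=\dual{Q_n'\varphi}{|f|}\qquad(f\in E).
\]
Identify $E_u$ with $C(K)$. The restriction of $Q_n'\varphi$ is a probability measure $\nu$ on $K$, and $p(f)=\int_K|f|\,d\nu$ for $f\in E_u$. The function $x$ takes values in the closed unit disc $\overline{\mathbb D}$. Since $0\le Q_n'\varphi\le\varphi$, it follows from~\eqref{eq:uphi} that $|x|=1$ $\nu$-almost everywhere. For $g\in C(\overline{\mathbb D})$ we write $g(x):=g\circ x\in E_u$.

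\emph{Step 1.} We show that
\begin{equation}\label{eq:korovkin}
	\lim_{t\to\infty}p\bigl(e^{tA}g(x)-g(e^{i\beta t}x)\bigr)=0\qquad\text{for all }g\in C(\overline{\mathbb D}).
\end{equation}
Let $g$ be real-valued and $\varepsilon>0$. For $|\zeta|=1$ and $|z|\le1$ we have $|z-\zeta|^2\le2(1-\Re(\bar\zeta z))$. By uniform continuity, there is thus $C>0$ such that the affine functions
\[
	a_\zeta(z):=g(\zeta)+\varepsilon+C\bigl(1-\Re(\bar\zeta z)\bigr)
\]
dominate $g$ on $\overline{\mathbb D}$. By compactness, the minimum $g^*$ of finitely many of them satisfies $g^*\le g+2\varepsilon$ on the unit circle. Apply the LEP property to the corresponding finitely many positive vectors $a_\zeta(x)-g(x)$. By~\eqref{eq:rotate} and $e^{tA}u=u$, we obtain $Q_ne^{tA}g(x)\le Q_na_\zeta(e^{i\beta t}x)$ for these $\zeta$ and all large $t$.

We take the infimum over these $\zeta$, using that $Q_n$ is a lattice homomorphism, and argue likewise for $-g$. This gives
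\[
	Q_ng_*(e^{i\beta t}x)\le Q_ne^{tA}g(x)\le Q_ng^*(e^{i\beta t}x)\qquad\text{for all large }t,
\]
where $g_*\le g\le g^*$ on $\overline{\mathbb D}$ and $g^*-g_*\le4\varepsilon$ on the circle. The vector $Q_ng(e^{i\beta t}x)$ lies in the same order interval. So the seminorm in~\eqref{eq:korovkin} is eventually at most $\int_K(g^*-g_*)(e^{i\beta t}x)\,d\nu\le4\varepsilon$. Complex-valued $g$ are handled by linearity.

\emph{Step 2.} In $C(K)$, put $x_k:=x^k$ for $k\ge0$ and $x_k:=\bar x^{|k|}$ for $k<0$. The functional $f\mapsto\int_K\bar x_kf\,d\nu$ on $E_u$ is dominated in modulus by $p$. By the Hahn--Banach theorem it has an extension $\xi_k\in E'$ with $|\dual{\xi_k}{f}|\le p(f)$ on $E$. We have $\dual{\xi_k}{x_k}=1$, and~\eqref{eq:korovkin} yields
\begin{equation}\label{eq:modes}
	\dual{\xi_k}{e^{tA}x_j}=e^{ij\beta t}\dual{\xi_k}{x_j}+o(1)\qquad\text{as }t\to\infty.
\end{equation}
Fix an ultrafilter $\mathcal U$ on $(0,1]$ that converges to $0$, and define
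\[
	\dual{\eta_k}{f}:=\lim_{\lambda\to\mathcal U}\lambda\int_0^\infty e^{-(\lambda+ik\beta)t}\dual{\xi_k}{e^{tA}f}\,dt.
\]
The integrals converge absolutely by Lemma~\ref{lem:laplace}. For $f\ge0$ we have $p(e^{tA}f)=\dual{\varphi}{Q_ne^{tA}f}$ for large $t$, so by~\eqref{eq:laplace},
\[
	\lim_{\lambda\downarrow0}\lambda\int_0^\infty e^{-\lambda t}p(e^{tA}f)\,dt=\dual{\varphi}{Q_nPf}.
\]
Decomposing an arbitrary $f$ into four positive vectors, we see that $\eta_k$ is a well-defined linear functional with $\|\eta_k\|\le4\|\varphi\|\|P\|$. Bounded time intervals do not contribute to the limit, so a shift of the integration variable gives $\dual{\eta_k}{e^{sA}f}=e^{ik\beta s}\dual{\eta_k}{f}$. Finally, \eqref{eq:modes} shows that $\dual{\eta_k}{x_j}$ equals $1$ for $j=k$ and $0$ otherwise.
\end{proof}

In several common situations, strong positivity is therefore not needed for triviality.

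\begin{corollary}\label{cor:cyclic}
Suppose that the semigroup has the LEP property and that $A$ is Abel ergodic at $\omega$. Put $\Sigma:=\{\beta\in\RR:\omega+i\beta\in\sigma_p(A)\}$.
\begin{enumerate}[\upshape(i)]
	\item If $\sigma(A)\cap(\omega+i\RR)$ is bounded, for instance if the semigroup is analytic, then $\Sigma\subseteq\{0\}$.
	\item If some operator $e^{t_0A}$ maps order intervals to relatively compact sets, then $\Sigma\subseteq\{0\}$. This hypothesis always holds on $c_0$ and on $\ell^p$, $1\le p<\infty$.
	\item If $A-i\gamma$ is Abel ergodic at $\omega$ for all $\gamma\in\RR$, then $\ZZ\Sigma\subseteq\Sigma$. This hypothesis holds if $(e^{t(A-\omega)})_{t\ge0}$ has relatively weakly compact orbits.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\omega=0$ and $0\ne\beta\in\Sigma$, and apply Theorem~\ref{thm:cyclic}. Then $i\beta\ZZ\subseteq\sigma(A)$, which proves (i). Since $|\dual{\eta_k}{e^{t_0A}(x_k-x_j)}|=1$ for $j\ne k$, the vectors $e^{t_0A}x_k$ are uniformly separated. As $x_k\in[-u,u]+i[-u,u]$, this proves (ii); in $c_0$ and $\ell^p$, order intervals are compact. In (iii), the ergodic projection $P_k$ of $A-ik\beta$ satisfies $P_k'\eta_k=\eta_k\ne0$. Hence $\ker(ik\beta-A)=\rg P_k\ne\{0\}$.
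\end{proof}

Part (iii) improves~\cite[Corollary 3.6]{Mui}, where norm compactness is assumed. For positive semigroups, results of type (ii) can be found in~\cite{Da,Ke,GeG}.

\subsection{Boundedness in place of ergodicity}
Example~\ref{ex:l1} shows that ergodicity cannot simply be replaced by boundedness in Theorems~\ref{thm:trivial} and~\ref{thm:cyclic}. For the uniform strong LEP property, we can identify the obstruction. Separable Banach lattices have quasi-interior points and strictly positive functionals, so the next result contains Theorem~\ref{thm:sharp}(ii).

\begin{theorem}\label{thm:bounded}
Consider the condition
\begin{equation}\label{eq:dual}
	\|Q_n'\psi-\psi\|\to0\qquad\text{for every }\psi\in E'.
\end{equation}
\begin{enumerate}[\upshape(i)]
	\item If~\eqref{eq:dual} holds, the semigroup has the uniform strong LEP property, and $A$ is Abel bounded at $\omega$, then $\sigma_p(A)\cap(\omega+i\RR)\subseteq\{\omega\}$.
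	\item Suppose that~\eqref{eq:dual} fails, that the $Q_n$ are band projections, and that $E$ has a quasi-interior point and a strictly positive functional. Then there is a real, bounded, norm continuous semigroup on $E$ with the uniform strong LEP property whose generator has the eigenvalues $\pm i$.
\end{enumerate}
\end{theorem}

Since $Q_n'\psi\uparrow\psi$ for $\psi\ge0$, condition~\eqref{eq:dual} is automatic if $E'$ has order continuous norm, for example if $E=C_0(\Omega)$. It fails on $L^1(\RR^N)$ with localisation to balls.

\begin{proof}
(i) Let $\omega=0$, and suppose that $Ax=i\beta x$ with $x\ne0$ and $\beta\in\RR\setminus\{0\}$. Choose $\psi=Q_n'\chi$ with $\chi\ge0$ and $\dual{\psi}{|x|}>0$. With $\mathcal U$ as above, define the weak$^*$ limits
\[
	u:=\lim_{\lambda\to\mathcal U}\lambda R(\lambda,A)|x|\in E'',\qquad\varphi:=\lim_{\lambda\to\mathcal U}\lambda R(\lambda,A)'\psi\in E'.
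\]
Lemma~\ref{lem:means} gives $\varphi\ge0$ and, together with~\eqref{eq:dual}, also $u\ge|x|$. In particular, $\dual{\varphi}{|x|}=\dual{\psi}{u}>0$, so $\varphi\ne0$.

The operators $A\lambda R(\lambda,A)=\lambda(\lambda R(\lambda,A)-I)$ tend to zero in norm. Hence $\varphi$ vanishes on $\rg A$. Moreover, $(e^{tA}-I)\lambda R(\lambda,A)\to0$, so that $e^{tA}u=u$. Since $\lambda R(\lambda,A)|x|-|x|\in\rg A$, we obtain $\dual{\varphi}{u-|x|}=0$. This contradicts Lemma~\ref{lem:gap}.

(ii) There is $\psi\in E'_+$ for which the increasing sequence $(Q_n'\psi)$ is not Cauchy. So there are $\kappa>0$ and indices $n_0<n_1<\cdots$ such that the pairwise disjoint band projections
\[
	\Delta_0:=Q_{n_0},\qquad\Delta_j:=Q_{n_j}-Q_{n_{j-1}}\quad(j\ge1)
\]
satisfy $\|\Delta_j'\psi\|>\kappa$. Adding a strictly positive functional, we may assume that $\psi$ is strictly positive. Choose a quasi-interior point $q$ and vectors $g_j\ge0$, all of norm one, with $\dual{\psi}{\Delta_jg_j}>\kappa$. Put
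\[
	z_j:=\frac{\Delta_j(g_j+q)}{\dual{\psi}{\Delta_j(g_j+q)}},
\]
so that $\|z_j\|\le2/\kappa$. The positive operators
\[
	Y:E\to\ell^1,\quad Yf:=(\dual{\psi}{\Delta_jf})_j,\qquad Z:\ell^1\to E,\quad Zc:=\sum_jc_jz_j
\]
satisfy $YZ=I$ and $m(Yf)=\dual{\psi}{f}$. With $T_t$ from Example~\ref{ex:l1}, the formula
\[
	W_t:=ZT_tY+e^{-t}(I-ZY)
\]
thus defines a real, bounded, norm continuous semigroup whose generator has the eigenvalues $\pm i$. For $f\ge0$ and $t\ge\tau_j$, estimate~\eqref{eq:l1} gives
\begin{align*}
	\Delta_jW_tf&=e^{-t}\Delta_jf+\bigl[(T_tYf)_j-e^{-t}\dual{\psi}{\Delta_jf}\bigr]z_j\\
	&\ge\bigl(\tfrac14h_j-e^{-t}\bigr)\dual{\psi}{f}z_j.
\end{align*}
Each $z_j$ dominates a positive multiple of $\Delta_jq$, and $Q_n=\sum_{j\le k}Q_n\Delta_j$ if $n\le n_k$. So for every $n$ there are $c,\tau>0$ with $Q_nW_tf\ge c\dual{\psi}{f}Q_nq$ for all $f\ge0$ and $t\ge\tau$. Since $Q_nq$ is quasi-interior in $E_n$, the proof is complete.
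\end{proof}

We do not decide here whether uniformity is needed in part (i).

\section{The spectral bound and stability}\label{sec:stability}

By Lemma~\ref{lem:laplace}, the LEP property implies $s(A)\in\sigma(A)$ whenever $s(A)$ is finite and equals the supremum of the real parts of the eigenvalues. This includes the case $s_{\mathrm{ess}}(A)<s(A)$ treated in~\cite[Theorem 4.3]{Mui}. It was asked in~\cite[Remark 4.4]{Mui} whether $s(A)>-\infty$ suffices. We shall see that it does not, because an eigenvalue can dominate the evolution of each coordinate without dominating the spectrum.

In this section, $\ell^2$ is localised by the projections onto the first $n$ coordinates.

\begin{lemma}\label{lem:transplant}
Let $H$ be the complexification of an infinite-dimensional real Hilbert space, let $(e^{tB})_{t\ge0}$ be a real $C_0$-semigroup on $H$, and let $\omega\in\RR$. Let $H_1\subseteq H_2\subseteq\cdots$ be finite-dimensional subspaces with dense union, each spanned by real vectors and invariant under all $(e^{tB})^*$. Assume that
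\[
	\lim_{t\to\infty}e^{-\omega t}\bigl\|(e^{tB})^*|_{H_m}\bigr\|=0\qquad\text{for every }m.
\]
Then the semigroup $e^{\omega t}\oplus e^{tB}$ on $\CC\oplus H$ is unitarily equivalent to a real semigroup on $\ell^2$ with the uniform strong LEP property.
\end{lemma}

\begin{proof}
Choose a real orthonormal basis $(g_k)_{k\ge0}$ of $H$ such that each $H_m$ is spanned by an initial segment. Let $v\in\ell^2$ be a unit vector with strictly positive entries. The Gram--Schmidt procedure applied to $v,\delta_0,\delta_1,\dots$ produces a real orthonormal basis $v,c_0,c_1,\dots$ of $\ell^2$ with
\[
	\lin\{v,c_0,\dots,c_k\}=\lin\{v,\delta_0,\dots,\delta_k\}.
\]
Thus each $|c_k|$ is dominated by a multiple of $v$, and $(\delta_j|c_k)=0$ for $k>j$. Let $J:H\to\ell^2$ be the isometry onto $v^\perp$ with $Jg_k=c_k$, and put
\[
	e^{tA}f:=e^{\omega t}(f|v)v+Je^{tB}J^*f.
\]
This semigroup is real and unitarily equivalent to $e^{\omega t}\oplus e^{tB}$. Its coordinates are
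\[
	(e^{tA}f)_j=e^{\omega t}(f|v)v_j+(f|r_j(t)),\qquad r_j(t):=J(e^{tB})^*J^*\delta_j.
\]
The vector $J^*\delta_j$ lies in some $H_m$. So $r_j(t)$ is a real linear combination of a fixed finite set of the $c_k$, with coefficients of order $o(e^{\omega t})$. Hence there is $\tau_j$ such that $|r_j(t)|\le\frac12e^{\omega t}v_jv$ for $t\ge\tau_j$. It follows that $(e^{tA}f)_j\ge\frac12e^{\omega t}(f|v)v_j$ for all $f\ge0$ and $t\ge\tau_j$.
\end{proof}

Below, $G$ denotes the matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, which is unitarily equivalent to $\operatorname{diag}(i,-i)$.

\begin{theorem}\label{thm:spectrum}
Let $F=-F$ be a closed, possibly empty, subset of $\RR$. There is a real contraction $C_0$-semigroup $(e^{tA})_{t\ge0}$ on $\ell^2$ with the uniform strong LEP property such that
\[
	s(A)=0\qquad\text{and}\qquad\sigma(A)\cap i\RR=iF.
\]
If $F$ is compact and non-empty, then $A$ can be chosen bounded. In particular, $s(A)\notin\sigma(A)$ is possible even for bounded $A$.
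\end{theorem}

\begin{proof}
If $F\ne\emptyset$, let $(\beta_j)_{j\ge1}$ run through a countable dense subset of $F$, taking each value infinitely often. If $F=\emptyset$, let $\beta_j:=j$. In both cases, $F$ is the set of real cluster points of $(\beta_j)$. Let $S$ be the right shift $\delta_k\mapsto\delta_{k+1}$ on $\ell^2$, put $\rho_j:=2-1/j$, and define
\[
	B_j:=\beta_jG\otimes I+I\otimes(\rho_jS-2I)\qquad\text{on }\CC^2\otimes\ell^2.
\]
Each $B_j$ is real, bounded and dissipative. Hence $B:=\bigoplus_jB_j$, with its maximal domain, generates a real contraction $C_0$-semigroup on the Hilbert direct sum $H$. It is bounded if $(\beta_j)$ is bounded.

The spectrum of $B_j$ is the union of the two closed discs with radius $\rho_j$ and centres $-2\pm i\beta_j$. The Neumann series gives $\|R(\lambda,B_j)\|\le\dist(\lambda,\sigma(B_j))^{-1}$, so $\sigma(B)$ is the closure of $\bigcup_j\sigma(B_j)$. In particular, $s(B)=0$. For $\gamma\in\RR$, we have $i\gamma\in\sigma(B)$ if and only if
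\[
	\inf_{j,\pm}\Bigl(\sqrt{4+(\gamma\mp\beta_j)^2}-2+\frac1j\Bigr)=0.
\]
This means that $\gamma$ or $-\gamma$ is a cluster point of $(\beta_j)$, that is, $\gamma\in F$.

The spaces $H_m:=\bigoplus_{j\le m}\CC^2\otimes\lin\{\delta_0,\dots,\delta_m\}$ are invariant under $B^*$. Since $S^*$ is nilpotent on $\lin\{\delta_0,\dots,\delta_m\}$, all eigenvalues of $B^*|_{H_m}$ have real part $-2$. We may therefore apply Lemma~\ref{lem:transplant} with $\omega=-1$. The resulting semigroup is contractive, and $\sigma(A)=\{-1\}\cup\sigma(B)$.
\end{proof}

The spectrum of the generator of any real semigroup is closed and symmetric about the real axis. So Theorem~\ref{thm:spectrum} says that local eventual positivity imposes no further restriction on the peripheral spectrum as a set.

We conclude with the growth bound. On $L^p$-spaces with $1<p<\infty$, it equals the spectral bound for positive semigroups~\cite{We}, and more generally for uniformly~\cite{Vo} and individually~\cite{Arn} eventually positive ones. Inserting Zabczyk's classical construction~\cite{Za} into Lemma~\ref{lem:transplant} shows that this fails in the local setting.

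\begin{example}\label{ex:zabczyk}
There is a real semigroup on $\ell^2$ with the uniform strong LEP property such that $A$ has compact resolvent, $s(A)=0$, and $\|e^{tA}\|=e^t$ for all $t\ge0$.

Let $S_j$ be the nilpotent shift on $\CC^j$, and put
\[
	B_j:=jG\otimes I+I\otimes(2S_j-I)\quad\text{on }\CC^2\otimes\CC^j,\qquad B:=\bigoplus_{j\ge1}B_j.
\]
Then $\|e^{tB_j}\|=e^{-t}\|e^{2tS_j}\|\le e^t$. The constant unit vector $w_j\in\CC^j$ satisfies $\|S_jw_j-w_j\|=j^{-1/2}\to0$, and so $\|e^{tB}\|=e^t$. We have $\sigma(B_j)=\{-1\pm ij\}$. For fixed $\lambda$ and large $j$, the Neumann series gives $\|R(\lambda,B_j)\|\le(j-|\lambda+1|-2)^{-1}$. Thus $B$ has compact resolvent and $s(B)=-1$. It remains to apply Lemma~\ref{lem:transplant} with $\omega=0$, taking for $H_m$ the sum of the first $m$ blocks.

Here $0$ is a simple pole of the resolvent, so $A$ is Abel ergodic at $s(A)$. The hypotheses of Theorem~\ref{thm:intro}(ii) are therefore satisfied, although the rescaled semigroup grows exponentially. In particular, they are strictly weaker than those of~\cite[Theorem 1.1(ii)]{Mui}.
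\end{example}

\end{document}
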